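\documentclass[aps,prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the degeneracy of the waveform of the scalar induced gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The waveform of scalar induced gravitational waves (SIGWs) is used to infer the primordial power spectrum, either through the relation $\Omega_{GW}\sim\mathcal P_\zeta^2$ or by numerical reconstruction. We prove that in general even the exact waveform at all frequencies does not determine the power spectrum. For any smooth spike on a floor made of a red power law and a flat or blue one, there is an infinite-dimensional space of perturbations whose sign is invisible in $\Omega_{GW}$. A generic spectrum of this kind shares its waveform with an infinite-dimensional continuum of other spectra. We also find exactly degenerate pairs arbitrarily close to every power law $k^n$ with $|n|<3/2$, including bounded pairs close to the scale-invariant spectrum. An ultraviolet cutoff removes the degeneracy, and the highest octave of the waveform then fixes the whole power spectrum.
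\end{abstract}

\maketitle

\section{Introduction}

Primordial curvature perturbations source gravitational waves at second order \cite{Ananda,Baumann}. These scalar induced gravitational waves (SIGWs) accompany the formation of primordial black holes, and they may let pulsar timing arrays and space-based detectors measure the power spectrum $\mathcal P_\zeta$ on very small scales \cite{Review}. Such a measurement requires that the waveform $\Omega_{GW}(k)$ identify the spectrum that produced it.

From two parameterizations of a spike, Zhang, Ali, Gong, Lin and Lu found $\Omega_{GW}(k)\sim\mathcal P_\zeta^2(k)$ away from the peak, and they proposed this relation as a way to determine $\mathcal P_\zeta$ \cite{Zhang}. The forward problem is now much better understood. For broken power laws the square relation holds for exponents between $-4$ and $3/2$, and the tails outside this range are known \cite{Cai,Yuan,Atal,Li}. Analytic results also exist for box-shaped spectra \cite{Chen}. Fumagalli, Renaux-Petel and Witkowski studied logarithmic oscillations. They found that the linear response fades as the oscillation becomes faster, and they raised the question of how far $\mathcal P_\zeta$ can be reconstructed \cite{Fumagalli}.

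The inverse problem has been treated numerically with templates, bins or splines \cite{Yi,Frolovsky,LISA,Ghaleb}. Since $\Omega_{GW}$ is a smoothing of $\mathcal P_\zeta$, approximate degeneracies are expected in such fits. To our knowledge it has not been settled whether two different spectra can give exactly the same waveform. If they can, no refinement of the square relation and no gain in precision can separate them.

We show that they can, and that this happens for an open set of spiked spectra. We then construct degenerate pairs next to pure power laws, where the square relation holds with arbitrarily small error. As a complement, we show that uniqueness returns when the spectrum has a cutoff. Throughout we assume Gaussian perturbations and radiation domination, and we work at leading order.

Section II recalls the kernel and derives its response to rapid oscillations. Section III states and proves the three results, and section IV discusses their scope.

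\section{The energy density of SIGWs}

\subsection{The kernel}

We write $P=\mathcal P_\zeta$ and drop the constant redshift factor. The energy density \cite{Kohri,Espinosa} is $\Omega_{GW}[P]=B(P,P)$, where
\begin{equation}\label{B}
B(f,g)(k)=\int_{|u-v|<1<u+v}du\,dv\,K(u,v)f(uk)g(vk),\qquad K=3\sin^4\theta\;G(y),
\end{equation}
\begin{equation}
\sin^2\theta=\frac{[1-(u-v)^2][(u+v)^2-1]}{4u^2v^2},\qquad y=\frac{u^2+v^2-3}{2uv},
\end{equation}
\begin{equation}
G(y)=y^2\left[\left(\frac y2\ln\left|\frac{1+y}{1-y}\right|-1\right)^2+\frac{\pi^2y^2}{4}\Theta(1+y)\right].
\end{equation}
In the domain of integration $y<1$, and $G$ vanishes only at $y=0$. For $y<-1$,
\begin{equation}\label{series}
G(y)=y^{-2}\Big(\sum_{j\ge0}\frac{y^{-2j}}{2j+3}\Big)^2 .
\end{equation}
Because $B$ is symmetric,
\begin{equation}\label{polar}
\Omega_{GW}[g+f]-\Omega_{GW}[g-f]=4B(f,g).
\end{equation}
So a solution of the linear equation $B(f,g)=0$ with $|f|<g$ gives an exact degeneracy.

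The kernel vanishes quadratically on the three edges of the domain. It is smooth except on the resonance line $r\equiv u+v-\sqrt3=0$, where
\[
G=\tfrac14y^4\ln^2|r|+G_1\ln|r|+G_2\Theta(r)+G_3
\]
with smooth $G_i$. This line crosses the edges at $(u,v)=(u_\pm,u_\mp)$, where $u_\pm=(\sqrt3\pm1)/2$. There the leading term of $K$ is $12q^2\ln^2|r|$, with $q=1-|u-v|$.

The domain has three ends, at $(1,0)$, at $(0,1)$ and at infinity. Near $(1,0)$ we put $u=1+v\mu$ with $|\mu|<1$, and Eq.~\eqref{series} gives
\begin{equation}\label{corner}
K=v^2(1-\mu^2)^2K_0(v,\mu),\qquad K_0\ \text{smooth},\qquad K_0(0,\mu)=1/3 .
\end{equation}
The end $(0,1)$ is its mirror image. At infinity, $K$ and its derivatives along $(u+v)(\partial_u+\partial_v)$ are $O(u^{-4}\ln^2u)$. Therefore
\begin{equation}
B(k^s,k^t)=M(s,t)k^{s+t},\qquad M(s,t)=\int du\,dv\,K\,u^sv^t ,
\end{equation}
where $M$ converges absolutely and is analytic for $\mathrm{Re}\,s>-4$, $\mathrm{Re}\,t>-4$ and $\mathrm{Re}(s+t)<3$. The square relation for a pure power law is the case $s=t=n$.

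\subsection{The response to rapid oscillations}

Let $\langle\omega\rangle=(100+\omega^2)^{1/2}$. Define $d_\tau(\omega)=\langle\omega\rangle^{-4-\tau}$ for $\tau<0$ and $d_\tau(\omega)=\langle\omega\rangle^{-4}\ln\langle\omega\rangle$ for $\tau\ge0$. We write $a\asymp b$ if $a/b$ lies between two positive constants.

We need four estimates. Fix real $\sigma,\tau$ in the domain of convergence. As $\alpha\to\pm\infty$,
\begin{equation}\label{A1}
\frac{M(\sigma+i\alpha,\tau)}{d_\tau(\alpha)}=o(1)+
\begin{cases}
C_\tau, &\tau<0,\\
\pm384\pi i\left(u_+^{4+\sigma+i\alpha}u_-^{\tau}-u_-^{4+\sigma+i\alpha}u_+^{\tau}\right), &\tau\ge0,
\end{cases}
\end{equation}
where $C_\tau>0$ is given below. For some $N_0$ and all real $\alpha,\beta$,
\begin{equation}\label{A2}
|M(\sigma+i\alpha,\tau+i\beta)|\le C\langle\beta\rangle^{N_0}d_\tau(\alpha).
\end{equation}
Next fix $|n|<3/2$ and put $M_n(\alpha,\beta)=M(n+i\alpha,n+i\beta)$. For $m=1,2,3$ and $\nu\to\infty$,
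\begin{equation}\label{A3}
\begin{split}
M_n(m\nu,\nu)&=[a_m+o(1)]\,\nu^{-3/2}\ln\nu\;e^{i\nu[(m+1)\ln\sqrt3-\vartheta_m]},\\
M_n((m+1)\nu,-\nu)&=[b_m+o(1)]\,\nu^{-7/2}e^{i\nu\vartheta_m},
\end{split}
\end{equation}
where $\vartheta_m=(m+1)\ln(m+1)-m\ln m$ and $a_m,b_m$ are nonzero constants. Finally, uniformly in integers $m\ge4$ and large $\nu$,
\begin{equation}\label{A4}
|M_n(m\nu,\pm\nu)|\le C\nu^{-3}d_n(m\nu)/d_n(\nu).
\end{equation}

To prove these, we take $\alpha>0$ by complex conjugation. We split the domain with a smooth partition of unity into three small ends and a compact part. The phase is $\Phi=\alpha\ln u+\beta\ln v$. For Eq.~\eqref{A2} we move $v^{i\beta}$ into the amplitude and set $\beta=0$ in $\Phi$. Only finitely many derivatives of the amplitude are used, which accounts for $\langle\beta\rangle^{N_0}$. In all cases, then, $-\alpha/2\le\beta\le\alpha$.

We use repeatedly the following fact. Suppose that on one piece a smooth vector field $\mathcal V$ is tangent to the edges and to the resonance line, that $|\mathcal V\Phi|\ge cR$, and that the derivatives of $\mathcal V\Phi$ are $O(R)$. Integration by parts along $\mathcal V$ has no boundary terms, and it gains a factor $R^{-N}$ for any $N$.

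Near $(0,1)$ we take $\mathcal V=u\partial_u$ at fixed $(v-1)/u$, and at infinity we take $\mathcal V=(u+v)(\partial_u+\partial_v)$. In both cases $|\mathcal V\Phi|\ge c\alpha$. Summing over dyadic pieces, we find that these two ends contribute $O(\alpha^{-N})$.

Near $(1,0)$, a dyadic piece $v\sim h$ has size $h^{4+\tau}$ by Eq.~\eqref{corner}. The field $\mathcal V=\mu v\partial_v+(1-\mu^2)\partial_\mu$ gives $\mathcal V\Phi=\alpha v/u+\beta\mu$. For $\beta=0$ the piece is therefore $O(h^{4+\tau}(1+\alpha h)^{-N})$, and the sum is $O(\alpha^{-4-\tau})$. For $\tau<0$ we choose the pieces dyadic in $z=\alpha v$ and use $\int_{-1}^1(1-\mu^2)^2e^{iz\mu}d\mu=16j_2(z)/z^2$. By dominated convergence, the coefficient of $\alpha^{-4-\tau}$ tends to
\begin{equation}
C_\tau=\frac{16}3\int_0^\infty z^{1+\tau}j_2(z)\,dz=\frac{2^{4+\tau}\sqrt\pi}{3}\,\frac{\Gamma(2+\tau/2)}{\Gamma(3/2-\tau/2)}>0 .
\end{equation}

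For $(\alpha,\beta)=(m\nu,\pm\nu)$ the same end has three kinds of pieces. If $mh$ is large, $\mathcal V$ gains $(m\nu h)^{-N}$. If $mh$ is small, the field $v\partial_v$ gains $\nu^{-N}$. For the boundedly many pieces with $mh\asymp1$, three integrations by parts in $\mu$ gain $\nu^{-3}$, thanks to the double zeros at $\mu=\pm1$. The sum is $O(\nu^{-3}m^{-4-n})$. We choose the end so small that only the second kind occurs for $m\le4$, so it does not affect Eq.~\eqref{A3}.

In the compact part $|\nabla\Phi|\ge c\alpha$. Up to $O(\alpha^{-N})$, only two kinds of points contribute: the crossing points, and the points where $\Phi$ is stationary along an edge or along the resonance line. We use the standard formulas \cite{Wong}
\begin{equation}\label{oneD}
\begin{split}
\int a(q)\,q^2\Theta(q)\,e^{i\alpha\phi(q)}dq&=-2i\,a(0)\,[\alpha\phi'(0)]^{-3}+O(\alpha^{-4}),\\
\int a(r)\ln^2|r|\,e^{i\alpha\phi(r)}dr&=2\pi a(0)\,|\alpha\phi'(0)|^{-1}\ln\alpha+O(\alpha^{-1}).
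\end{split}
\end{equation}
They hold for smooth compactly supported $a$, with $\phi(0)=0$ and $\phi'\neq0$. With $\ln|r|$, $\Theta(r)$ or $1$ in place of $\ln^2|r|$, the second integral is $O(\alpha^{-1})$. The remainders may be differentiated with respect to parameters.

In all our cases $|\beta|/\alpha$ stays away from $u_-/u_+=2-\sqrt3$. So at a crossing point both $\partial_q\Phi$ and $\partial_r\Phi$ are of order $\alpha$, and Eqs.~\eqref{oneD} give $O(\alpha^{-4}\ln\alpha)$. For $\beta=0$ we have $du\,dv=dq\,dr/2$, $\partial_r\ln u=1/(2u_\pm)$ and $\partial_q\ln u=\mp1/(2u_\pm)$. The two points then contribute
\[
\pm384\pi i\,u_\pm^{4+\sigma+i\alpha}u_\mp^\tau\,\alpha^{-4}\ln\alpha+O(\alpha^{-4}).
\]
There are no stationary points for $\beta=0$, so Eqs.~\eqref{A1} and \eqref{A2} follow.

For $\beta\ne0$, the phase is stationary along the lines $u\pm v={\rm const}$ at $v/u=\pm\beta/\alpha$, with nonzero second derivative. We integrate across the line with Eqs.~\eqref{oneD} and along it by stationary phase. A point on an edge contributes at order $\alpha^{-7/2}$, and a point on the resonance line at order $\alpha^{-3/2}\ln\alpha$.

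On the resonance line $v/u\ge2-\sqrt3>1/4$. For $(m\nu,\nu)$ it therefore contains a stationary point only when $m\le3$, at $(u,v)=\sqrt3(m,1)/(m+1)$, where $\sin\theta\ne0$. For $((m+1)\nu,-\nu)$ the only stationary point is $(u,v)=(m+1,1)/m$. For $m=1,2,3$ it has $y=1/2,-1/3,-5/4$, where $G$ is smooth and nonzero. Evaluating $\Phi$ at these points gives Eq.~\eqref{A3}.

For $m\ge4$ the stationary points lie on edges, and for large $m$ they are well outside the compact part. The total is thus $O(\nu^{-3}m^{-4-n}+(m\nu)^{-4}\ln m\nu)$, which implies Eq.~\eqref{A4}.

\section{The degeneracies of the power spectrum}

\subsection{Spike on a power-law floor}

Consider
\begin{equation}\label{floor}
P=P_0+P_s,\qquad P_0=A_rk^{n_r}+A_bk^{n_b},\qquad -4<n_r<0\le n_b<3/2 ,
\end{equation}
with any $A_r,A_b>0$, and let $\Delta=n_b-n_r$. The spike $P_s\ge0$ is smooth. We require that it and each of its derivatives in $\ln k$ be $O(k^\Delta)$ as $k\to0$ and $O(k^{-\delta})$ as $k\to\infty$, for some $\delta>0$. Its shape and height are otherwise arbitrary. An example is a lognormal or smoothly broken power-law spike, added to the red CMB power law and an arbitrarily small constant.

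\medskip\noindent\textbf{Theorem 1.} \textit{There is a Hilbert space $X$ of continuous functions vanishing at $k=0$ and $k=\infty$, with $P_s\in X$ and $|f|\le C\|f\|P_0$ for all $f\in X$, such that the following hold.}

\textit{(i) For all $f$ in an infinite-dimensional subspace of $X$, $\Omega_{GW}[P+f]=\Omega_{GW}[P-f]$ at every $k$. Both spectra are positive when $\|f\|$ is small.}

\textit{(ii) For all $f$ in an open dense subset of a ball around $0$ in $X$, the spectrum $P+f$ lies on an infinite-dimensional manifold of positive spectra that all have the same $\Omega_{GW}$ at every $k$.}
\medskip

Equation \eqref{A1} suggests the reason. A rapid oscillation at wavenumber $p$ is imprinted at $k=p$ by the red floor, and mainly at $k=p/u_+$ by the flat or blue floor. The former dominates below some $k_0$ and the latter above it, so the band $k_0<p<u_+k_0$ is missed by both. To make this precise we reduce the problem to an operator with an oscillating symbol. Such operators are familiar in Wiener--Hopf theory \cite{BKS}, and we prove what we need directly.

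\subsubsection{The function spaces}

Rescaling $k$ and $P$, we set $A_r=A_b=1$. Choose $\gamma$ with $\max(n_r,-1,-\delta)<\gamma<0$ such that $M(s,n_b)$ and $M(s+\Delta,n_r)$ do not vanish on the line $\mathrm{Re}\,s=\gamma$. This is possible because both are nonzero analytic functions of $s$. Put
\[
\Lambda=(100-s^2)^{1/2},\qquad w(s)=c\,\Lambda^{n_r}\ln\Lambda,\qquad c=384\pi u_+^{4+\gamma}u_-^{n_b}/C_{n_r},
\]
so that $w(i\omega)=c\,d_{n_b}(\omega)/d_{n_r}(\omega)$. With $\lambda=u_-/u_+$ and a large fixed $N$, define
\begin{equation}
W(s)=\Lambda^{-N}\exp\left[\frac1\Delta\int_0^s\ln w(s')\,ds'\right]\prod_{j\ge0}\left(1-\lambda^{4-n_b+s+j\Delta}\right)^{-1}.
\end{equation}
This function is analytic and nonzero in the strip $\gamma\le\mathrm{Re}\,s\le\gamma+\Delta$, and real for real $s$. Since $\ln w$ is real on the imaginary axis and $(\ln w)'=O(1/|\mathrm{Im}\,s|)$,
\begin{equation}\label{W}
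\begin{split}
|W(\sigma+i\omega)|&\asymp\langle\omega\rangle^{-N}w(i\omega)^{\sigma/\Delta},\\
W(s+\Delta)/W(s)&=w(i\omega)\left(1-\lambda^{4-n_b+s}\right)[1+o(1)],\qquad s=\gamma+i\omega .
\end{split}
\end{equation}

Let $x=\ln k$ and $\chi_\sigma(x)=e^{(\gamma+\Delta-\sigma)x}/(1+e^{\Delta x})$. Write $\chi=\chi_\gamma$, so that $\chi_{\gamma+\Delta}=1-\chi$. A hat denotes the Fourier transform in $x$. The space $X$ consists of the functions
\begin{equation}
f(k)=\int\frac{d\omega}{2\pi}\,\tilde f(\sigma+i\omega)\,k^{\sigma+i\omega},\qquad
\tilde f(\sigma+i\omega)=W(\sigma+i\omega)\,\widehat{\chi_\sigma\psi}(\omega),
\end{equation}
where $\psi\in L^2(\mathbb R)$ is real and $\|f\|=\|\psi\|_2$. Since $\tilde f$ is analytic, $f$ is independent of $\sigma\in[\gamma,\gamma+\Delta]$. For large $N$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{L1}
\int d\omega\,\langle\omega\rangle^{N_0}|\tilde f(\sigma+i\omega)|\le C\|f\| .
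\end{equation}
Hence $|f|\le C\|f\|\min(k^\gamma,k^{\gamma+\Delta})\le C\|f\|P_0$. The Mellin transform of $P_s$ is analytic and decays rapidly in the strip, so $P_s\in X$.

For the waveforms we use the space $Y$ of functions $\int\frac{d\omega}{2\pi}\,a(\omega)\hat\phi(\omega)k^{\gamma+n_b+i\omega}$, with norm $\|\phi\|_2$. Here
\[
a(\omega)=M(s+\Delta,n_r)\,W(s+\Delta),\qquad s=\gamma+i\omega .
\]
We evaluate $B(f,k^{n_r})$ with $\sigma=\gamma+\Delta$ and $B(f,k^{n_b})$ with $\sigma=\gamma$. The map $f\mapsto B(f,P_0)$ then becomes $\psi\mapsto\phi=T\psi$, with
\begin{equation}\label{T}
T=1-\chi+\rho(D)\chi,\qquad \rho(\omega)=\frac{M(s,n_b)W(s)}{a(\omega)},\qquad D=-i\partial_x .
\end{equation}
The symbol $\rho$ is continuous and never zero. By Eqs.~\eqref{A1} and \eqref{W},
\begin{equation}\label{rho}
\rho(\omega)=\pm i\,e^{i\ell\omega}+o(1)\quad\text{as }\omega\to\pm\infty,\qquad \ell=\ln u_+>0 .
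\end{equation}

\subsubsection{The spike is a compact perturbation}

Let $f,g\in X$, and represent both on the line $\tau=(\gamma+n_b)/2$. This line is inside the strip, and $n_r<\tau<n_b$. Then $B(f,g)$ is given by
\begin{equation}\label{conv}
a(\omega)\hat\phi(\omega)=\int\frac{d\beta}{2\pi}\,M(\tau+i\alpha,\tau+i\beta)\,\tilde f(\tau+i\alpha)\,\tilde g(\tau+i\beta),\qquad\alpha=\omega-\beta .
\end{equation}
With $\kappa=(\tau-n_r)/\Delta\in(0,1)$, Eqs.~\eqref{A1} and \eqref{W} give
\[
e(\alpha)\equiv\frac{d_\tau(\alpha)|W(\tau+i\alpha)|}{|a(\alpha)|}\asymp\frac{d_\tau}{d_{n_r}^{1-\kappa}d_{n_b}^{\kappa}} .
\]
The last expression equals $(d_{n_b}/d_{n_r})^{1-\kappa}$ if $\tau\ge0$, and $\langle\alpha\rangle^{-\kappa n_b}(\ln\langle\alpha\rangle)^{-\kappa}$ if $\tau<0$. In both cases $e(\alpha)\to0$ as $|\alpha|\to\infty$.

For $|\beta|\le|\alpha|$ we have $|a(\alpha)|\le C|a(\alpha+\beta)|$. By Eq.~\eqref{A2}, the integrand of Eq.~\eqref{conv} divided by $|a(\omega)|$ is then at most
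\begin{equation}\label{young}
C\langle\beta\rangle^{N_0}|\tilde g(\tau+i\beta)|\;e(\alpha)|\widehat{\chi_\tau\psi}(\alpha)| .
\end{equation}
The region $|\beta|>|\alpha|$ is treated by exchanging $f$ and $g$. Young's inequality and Eq.~\eqref{L1} give $\|B(f,g)\|_Y\le C\|f\|\|g\|$.

For all $\alpha,\beta$, the bound \eqref{young} still holds with a larger power of $\langle\beta\rangle$. So if $\tilde g$ decays rapidly, $\|B(f,g)\|_Y\le C_g\|e(D)\chi_\tau\psi\|_2$. The operator $e(D)\chi_\tau$ is compact, since both factors vanish at infinity. Such $g$ are dense in $X$. Hence $B(\cdot,g):X\to Y$ is compact for every $g\in X$.

\subsubsection{The kernel is infinite-dimensional}

We claim that $T$ plus any compact operator has a closed range of finite codimension and an infinite-dimensional kernel. These operators are real, so we may complexify.

Recall that an operator has closed range and finite-dimensional kernel if and only if it has no singular sequence. This means a weakly null sequence of unit vectors whose images tend to zero. Compact perturbations do not change singular sequences. It is therefore enough to show that $T^*$ has none and that $T$ has one.

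Let $T_\pm=1-\chi\pm ie^{i\ell D}\chi$. If $b=T_\pm^*\xi$, then $b(x)=(1-\chi)\xi(x)\mp i\chi\,\xi(x-\ell)$. Dividing by $1-\chi$ for $x<-\ell/2$, and by $\chi$ for $x>\ell/2$, we get
\[
\|\xi\|_{L^2(I)}\le e^{-\Delta\ell/2}\|\xi\|_{L^2(I)}+2\|b\|_2
\]
for $I=(-\infty,-\ell/2)$ and $I=(-\ell/2,\infty)$, respectively. So $T_\pm^*$ are bounded below.

The commutator $[p(D),\chi]$ is compact whenever $p$ is continuous and has limits at $\pm\infty$. Indeed, it is Hilbert--Schmidt if $p'$ is smooth and compactly supported, and such $p$ are uniformly dense.

Suppose that $\xi_j$ is a singular sequence for $T^*=1-\chi+\chi\bar\rho(D)$. Take a smooth partition $1=p_-+p_0+p_+$, where $p_0$ has compact support and $p_\pm$ are supported in $\pm\omega>R$. By the compactness of the commutators, $T^*p(D)\xi_j\to0$ for each of the three. For large $R$, Eq.~\eqref{rho} and the lower bound on $T_\pm^*$ give $p_\pm(D)\xi_j\to0$.

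The rest, $\xi_j^0=p_0(D)\xi_j$, is weakly null and has bounded frequencies. Thus $\xi^0_j$ and $\bar\rho(D)\xi_j^0$ tend to zero locally in $L^2$, and they tend to zero in norm after multiplication by $\chi(1-\chi)$. Multiplying $T^*\xi_j^0\to0$ by $1-\chi$, we get $(1-\chi)\xi_j^0\to0$, and then $\chi\bar\rho(D)\xi^0_j\to0$. Now apply $p(D)$, where $p$ is continuous, has compact support, and equals $1/\bar\rho$ on the support of $p_0$. Commuting it with $\chi$ gives $\chi\xi_j^0\to0$. Hence $\xi_j\to0$, which is a contradiction.

On the other hand, substitution shows that $T_+\psi_j=0$ for
\begin{equation}
\psi_j=(1+e^{\Delta x})\exp\left[-\frac{\Delta x^2}{2\ell}-\frac{\Delta x}2+\frac{i\pi(2j+1/2)x}{\ell}\right].
\end{equation}
These functions have equal norms, and their frequencies move to $+\infty$. By Eq.~\eqref{rho} they give a singular sequence for $T$. This proves the claim.

It follows that for every $h\in X$, the operator $L_h=B(\cdot,P_0+h)$ has an infinite-dimensional kernel and a closed range of finite codimension $c(h)$. Taking $h=P_s$ and using Eq.~\eqref{polar}, we obtain part (i).

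For part (ii), consider $\mathcal G(h)=\Omega_{GW}[P_0+h]-\Omega_{GW}[P_0]$. This is a smooth map from $X$ to $Y$ with derivative $2L_h$. The integer $c(h)$ cannot increase under small changes of $h$ \cite{Kato}. So it is locally constant around any point that minimizes it in an open ball, and hence on an open dense set.

Let $h_0$ belong to this set, and let $\Pi$ be the orthogonal projection onto the range of $L_{h_0}$. Near $h_0$ the operator $\Pi L_h$ is onto this range. By the implicit function theorem, the level set of $\Pi\mathcal G$ through $h_0$ is locally a connected manifold with tangent spaces $\ker\Pi L_h$.

The range of $L_h$ and $\ker\Pi$ together span $Y$, and $\dim\ker\Pi=c(h)$. So they intersect only in zero, and $\ker\Pi L_h=\ker L_h$. The manifold is therefore infinite-dimensional, and $\mathcal G$ is constant on it. All spectra $P_0+h$ with $h$ near $P_s$ are positive. This proves Theorem 1.

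\subsection{Nearly power-law spectrum}

The floor \eqref{floor} has two tilts and grows without bound as $k\to0$. Neither feature is necessary for a degeneracy.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $|n|<3/2$ and $A>0$. There are arbitrarily small $\eta>0$, each with a frequency $\nu$ and a real analytic $2\pi$-periodic function $\varphi$ with $\max|\varphi|=1$, such that for every $0<\epsilon<1-2\eta$ the positive spectra}
\begin{equation}\label{pair}
P_\pm=Ak^n\left[1+2\eta\cos(\nu\ln k)\pm\epsilon\,\varphi(\nu\ln k)\right]
\end{equation}
\textit{have the same $\Omega_{GW}$ at every $k$.}
\medskip

For $n=0$ both spectra are bounded. For small $\eta$ and $\epsilon$, both obey $\Omega_{GW}\simeq M(n,n)P_\pm^2$ to any desired accuracy. For $\epsilon$ near one, they differ by a large factor on a log-periodic set of scales.

To prove the theorem, write $\varphi(x)=\sum_m\varphi_me^{imx}$ with $\varphi_{-m}=\bar\varphi_m$, and put
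\[
E_m=M_n(m\nu,0),\qquad U_m=M_n(m\nu,\nu),\qquad V_m=M_n((m+1)\nu,-\nu).
\]
By Eq.~\eqref{polar}, the waveforms agree if
\begin{equation}\label{rec}
E_m\varphi_m+\eta U_{m-1}\varphi_{m-1}+\eta V_m\varphi_{m+1}=0
\end{equation}
for all $m\ge0$. Negative $m$ follow by conjugation. The symmetry of $K$ gives $U_{-1}=V_0$, so the equation with $m=0$ holds if $\varphi_0=0$ and $\varphi_1$ is purely imaginary.

For large $\nu$, Eq.~\eqref{A1} gives $|E_m|\asymp d_n(m\nu)$ for all $m\ge1$. Define
\[
\Sigma=\frac{\nu^{-5}\ln\nu}{d_n(\nu)^2},\qquad z=\Sigma\eta^2,\qquad c_m=\frac{U_mV_m}{\Sigma E_mE_{m+1}} .
\]
Because $n>-3/2$, $\Sigma\to\infty$ as $\nu\to\infty$. Equation \eqref{A3} gives $|c_m|\asymp1$ for $m=1,2,3$, and Eq.~\eqref{A4} gives $c_m=O(1/\nu)$ uniformly for $m\ge4$. For $m\ge1$ we substitute
\begin{equation}\label{phi}
\varphi_m=C\,h_m\prod_{j=1}^{m-1}\left(-\frac{\eta U_j}{E_{j+1}}\right).
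\end{equation}
Equations \eqref{rec} with $m\ge1$ then become
\begin{equation}\label{h}
h_{m-1}=h_m-zc_mh_{m+1}\quad(m\ge1),\qquad h_0=0 .
\end{equation}

Restrict $z$ to a fixed complex disk $|z|\le Z$. For $m\ge4$ the ratios $r_m=h_m/h_{m-1}$ must satisfy $r_m=1/(1-zc_mr_{m+1})$. For large $\nu$ this is a contraction on the sequences with $|r_m|\le2$. Its fixed point is analytic in $z$ and continuous in $\nu$, and $r_m=1+O(1/\nu)$. Setting $h_3=1$ and iterating downward, we get
\begin{equation}
h_0(z,\nu)=(1-zc_1)(1-zc_3)-zc_2+O(1/\nu).
\end{equation}

Choose $Z$ so that for all large $\nu$ the quadratic part has both roots inside the disk and has modulus at least one on its boundary. By Rouch\'e's theorem, $h_0$ has exactly two zeros $z_1,z_2$ in the disk. As an unordered pair they depend continuously on $\nu$, and $z_1z_2c_1c_3\to1$.

The phases $\vartheta_m$ cancel in $U_mV_m$. By Eqs.~\eqref{A1} and \eqref{A3}, a continuous argument of $c_1c_3$ equals $\Gamma\nu+O(1)$, where
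\begin{equation}
\Gamma=\ln27\quad(n<0),\qquad\Gamma=\ln(27/u_+^{10})\quad(n\ge0).
\end{equation}
Both values are positive, since $u_+^2<1.9$ and $1.9^5<27$.

Suppose that neither zero were real and positive for $\nu$ beyond some value. With each argument taken in $(0,2\pi)$, the sum $\arg z_1+\arg z_2$ would be a continuous and bounded argument of $z_1z_2$. This contradicts $\Gamma\neq0$. So for arbitrarily large $\nu$ there is a zero $z\in(0,Z)$, and $\eta=(z/\Sigma)^{1/2}$ is arbitrarily small.

We choose the phase of $C\neq0$ in Eq.~\eqref{phi} to make $\varphi_1$ imaginary. The solution is nonzero because $\varphi_3\ne0$. For $m\ge4$, Eq.~\eqref{A4} gives $|\varphi_{m+1}/\varphi_m|=O(\nu^{-1/2})$, so $\varphi$ is real analytic. Normalizing it completes the proof.

\subsection{Power spectrum with a cutoff}

The spectra above extend to arbitrarily small scales. We now show that this is essential. In this subsection a spectrum is any nonnegative, locally integrable function on $k>0$, and $\delta$-function peaks are also allowed.

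\medskip\noindent\textbf{Theorem 3.} \textit{Suppose that the support of $P_1$ ends at $k_c<\infty$. Let $P_2$ be any spectrum, and let $0\le a<k_c$. The two waveforms agree for almost all $k>k_c+a$ if and only if $P_1=P_2$ on $(a,\infty)$.}
\medskip

This is an analogue of the Titchmarsh convolution theorem \cite{Titchmarsh}, which gives uniqueness for autoconvolution with a constant kernel \cite{Gerth}. We adapt the classical Phragm\'en--Lindel\"of argument to the kernel \eqref{B}.

We have $K\ge0$, and $K(u,u)>0$ for $u>1/2$ except at one point. So the support of a waveform ends at twice the end of the support of its spectrum. Under either hypothesis, $P_2$ therefore also ends at $k_c$. For $k>k_c+a$ only modes above $a$ enter Eq.~\eqref{B}, which proves sufficiency.

For necessity, put $f=P_1-P_2$ and $g=P_1+P_2$. Suppose that the support of $f$ ends at $p_0>a$. Choose $0<\delta<\min(p_0-a,p_0/10)$, and put $k_0=k_c+p_0-\delta$.

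For $k>k_0$ we have $B(f,g)=0$. Only $p=uk\in[p_0-\delta,p_0]$ and $q=vk\in[k_c-\delta,k_c]$ contribute, and $t=p+q-k$ lies in $[0,\delta]$. There $K=t^2H(p,q,t)$, with
\begin{equation}
\begin{split}
H&=\frac{3(2p-t)^2(2q-t)^2(2p+2q-t)^2}{16p^4q^4}\,G(y),\\
-y&=\frac pq+\frac{3(q-t)}q+\frac{3(q-t)^2-q^2}{2pq}.
\end{split}
\end{equation}
For complex $p$ with $\mathrm{Re}\,p>0$ we have $\mathrm{Re}\,y<-2$, where the series \eqref{series} is analytic and nonzero. So $H(p,q,t)/H(p,k_c,0)$ is analytic for $\mathrm{Re}\,p>0$ and at $p=\infty$. It tends to one as $(q,t)\to(k_c,0)$.

We multiply $k^2B(f,g)=0$ by $e^{sk}$ with $s>0$ and integrate over $k>k_0$. Extending the $t$ integral to all of $[0,\delta]$ costs $O(e^{sk_0})$. We then divide by
\[
\int dq\,dt\;t^2e^{s(q-t)}g(q)\ge c\,e^{s(k_c-\delta/2)} .
\]
Let $p_1=p_0-\delta/2$, and let $f_1$ be $H(p,k_c,0)f$ restricted to $[p_0-\delta,p_0]$. The result is
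\begin{equation}\label{lap}
\int dp\,e^{sp}\,[1+\epsilon_s(p)]f_1(p)=O(e^{sp_1}).
\end{equation}
Here $1+\epsilon_s$ is the average of $H(p,q,t)/H(p,k_c,0)$ with the weight $t^2e^{s(q-t)}g(q)$.

Since $g\ge0$, this weight concentrates at $(k_c,0)$ as $s\to\infty$. Thus $\epsilon_s(\infty)\to0$, and $p[\epsilon_s(p)-\epsilon_s(\infty)]\to0$ uniformly for $\mathrm{Re}\,p\ge p_0/2$. The Paley--Wiener theorem and the Cauchy--Schwarz inequality give
\[
\epsilon_s(p)=\epsilon_s(\infty)+\int_0^\infty dz\,e^{-zp}\phi_s(z),\qquad\int_0^\infty dz\,e^{-z(p_0-\delta)}|\phi_s(z)|\to0 .
\]

Let $F(s)=\int e^{sp}f_1\,dp$ and $J(s)=\max(e^{sp_1},e^{s(p_0-\delta)})$. The ratio $|F|/J$ is bounded on each half-line $(-\infty,s]$, and $J(s-z)\le e^{-z(p_0-\delta)}J(s)$ for $z\ge0$. For large $s$, Eq.~\eqref{lap} therefore implies
\[
\frac{|F(s)|}{J(s)}\le C+\frac12\sup_{s'\le s}\frac{|F(s')|}{J(s')} .
\]
It follows that $F(s)=O(e^{sp_1})$ as $s\to+\infty$.

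The entire function $\int_{p>p_1}e^{s(p-p_1)}f_1\,dp$ has exponential type, and it is bounded for $\mathrm{Re}\,s\le0$. We have just shown that it is bounded on the positive real axis. The Phragm\'en--Lindel\"of theorem in the two right quadrants makes it bounded everywhere, and hence constant. It tends to zero as $s\to-\infty$, so $f$ vanishes above $p_1<p_0$. This contradiction proves Theorem 3.

\section{Conclusions}

The relation $\Omega_{GW}\sim\mathcal P_\zeta^2$ cannot be completed to an exact inversion valid for all spectra. A generic smooth spike on the floor \eqref{floor} shares its waveform with an infinite-dimensional family of spectra. Degenerate pairs also occur arbitrarily close to every power law with $|n|<3/2$, where the square relation is most accurate. The waveforms are equal at all frequencies, so this ambiguity is not caused by noise or limited bandwidth.

A cutoff at $k_c$ restores uniqueness. The waveform then ends at $2k_c$, and its highest octave fixes the entire spectrum. However, the distinguishing information can be concentrated near the cutoff. If the pair \eqref{pair} is truncated at $k_c$, the bound on $K$ at infinity shows that the relative difference of the two waveforms is only $O[(k/k_c)^{3-2n}\ln^2(k_c/k)]$ for $k\ll k_c$. A reconstruction in a band far below the cutoff thus depends on assumptions about $\mathcal P_\zeta$, such as the absence of rapid oscillations.

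Our proofs give no numerical values for the oscillation frequencies of the degenerate spectra. In Theorem 1 they may be extremely large when $|n_r|$ is small, and we do not claim that the invisible perturbations are concentrated at the spike. We also do not claim that a given inflationary model produces these spectra. Uniqueness remains open for spectra that decay at both ends without a cutoff, such as a pure lognormal peak.

\end{document}
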